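\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\head}[1]{\par\medskip\textbf{#1}}

\title{Fully Dynamic Knapsack Without Recomputing Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henzinger, Neumann, R\"acke and Schmid (STACS'23) maintain a
$(1+\eps)$-approximate knapsack solution under item insertions and deletions
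with update time $\tO(\eps^{-2})$. Each of their updates computes
$(\min,+)$-convolutions from scratch. The subquadratic convolution algorithms
of 2026 reduce the exponent, but leave it above $1.9$.

We give a data structure that avoids this recomputation. It yields a randomized
algorithm with worst-case update time $\eps^{-7/4-o(1)}\log^2(nW)$ against an
oblivious adversary, where $n$ is the number of items and $W$ is their total
price. For instances whose optimal solution has $\eps^{-o(1)}$ items, and for
all instances of unbounded knapsack, we obtain deterministic algorithms with
amortized update time $\tO(\eps^{-1-o(1)})$. In these two cases the exponent~$1$
is optimal under the OuMv$_d$ hypothesis. Whether it can be attained for all
0-1 instances remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A dynamic program (DP) whose subproblems form a balanced tree has a natural
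dynamic version: when the input changes, recompute the tables on one path to
the root. Henzinger, Neumann, R\"acke and Schmid~\cite{HNRS} developed this idea
into a framework for DPs with monotone rows, which they round to few distinct
values. The cost of an update is then governed by one operation, the
$(\min,+)$-convolution of two rows. For knapsack the rows have length about
$1/\eps$, and the update time is quadratic in $1/\eps$.

Does an update have to be as expensive as a convolution? It can change every
entry of a row, so the row alone offers nothing to reuse. We show that the
tree below the row does.

\head{Our Contributions.}
We consider tree-shaped DPs in which the range of a table halves with every
level. For these we maintain, in addition to the tables, short lists of good
combinations for \emph{pairs} of nodes. An approximate convolution of length
$N$ can then be restored after an update in time roughly $N^{7/4}$
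(Theorem~\ref{thm:formula}), and a random partition of the items brings
knapsack into this form. A second data structure gives almost linear time when
solutions have few items.

\head{Our Results for Fully Dynamic 0-1 Knapsack.}
We are given a capacity $B$. Items with real weights $w_i>0$ and prices
$p_i\ge1$ are inserted and deleted, starting from the empty instance. The task
is to maintain a set of weight at most $B$ whose price is at least
$\OPT/(1+\eps)$. As usual, $n$ and $W$ are upper bounds on the number of items
and on their total price, and arithmetic on input numbers has unit cost. We
assume $\eps\le1/4$, take logarithms to base two, and let $\tO(\cdot)$ hide
factors polylogarithmic in $nW/\eps$.

Eberle, Megow, N\"olke, Simon and Wiese~\cite{EMNSW} achieved update time
$O(\eps^{-9}\log^4(nW))$. Theorem~1 of~\cite{HNRS} improved this to
$\eps^{-2}\log^2(nW)\cdot\poly\log(\eps^{-1}\log(nW))$. Since then, Alman and
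Vassilevska Williams~\cite{AV} have shown that $(\min,+)$-convolution has an
exponent $\rho<2$. For integer inputs $\rho<1.9602$ is known
(see~\cite{Zhou,CLMZ26}), and the smallest exponent we know to have been
announced for 3SUM, to which convolution reduces, is $1.921$~\cite{ThreeSUM}.
Such algorithms can lower the exponent in~\cite{HNRS} to $\rho$, but no further.
Our main result is the following.

\begin{theorem}
\label{thm:main}
There is a randomized algorithm for fully dynamic knapsack with worst-case
update time $\eps^{-7/4-o(1)}\log^2(nW)$. Its solution is always feasible. For
every fixed update sequence and after each update, the solution is a
$(1+\eps)$-approximation with probability at least $1-n^{-c}$, for any desired
constant $c$.
\end{theorem}

The $o(1)$ term is $O(1/\log\log(1/\eps))$, and the preprocessing time is
$\poly(1/\eps)\log^2(nW)$. As in~\cite{EMNSW,HNRS}, the solution can be listed
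in time linear in its size and membership queries take constant time. The
algorithm of~\cite{HNRS} is deterministic, whereas ours needs an oblivious
adversary.

Theorem~\ref{thm:main} does not use fast convolution. It can be combined with
it, and the resulting exponent is below $\rho$ for every $\rho>3/2$.

\begin{corollary}
\label{cor:rho}
Suppose that the $(\min,+)$-convolution of integer arrays of length $m$ can be
computed with high probability in time $m^\rho$, up to factors polynomial in
$\log m$ and the bit length, where $3/2\le\rho\le2$. For integer weights bounded
by $\poly(n/\eps)$, the update time in Theorem~\ref{thm:main} improves to
$\tO(\eps^{-5/2+3/(2\rho)-o(1)})$. For $\rho<1.9602$ this is
$\tO(\eps^{-1.735})$.
\end{corollary}

\head{Our Results for Solutions With Few Items.}
Ideally, an update would take about as long as reading one row of the DP. We
achieve this when solutions are small. Let $\OPT_k$ be the largest price of a
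feasible set of at most $k$ items.

\begin{theorem}
\label{thm:few}
For all integers $k\ge1$ and $r\ge2$, there is a deterministic algorithm that
maintains a feasible solution of price at least $\OPT_k/(1+\eps)$ with amortized
update time
\[
 \bigl(k\log(1/\eps)\bigr)^{O(r)}\cdot\eps^{-1-1/r}\log^2(nW).
\]
For $k=\eps^{-o(1)}$ and a slowly growing $r$, this is
$\eps^{-1-o(1)}\log^2(nW)$.
\end{theorem}

In \emph{unbounded} knapsack every item may be packed any number of times, and
$W$ denotes an upper bound on $\OPT$. Here no assumption is needed.

\begin{corollary}
\label{cor:unbounded}
There is a deterministic $(1+\eps)$-approximation algorithm for fully dynamic
unbounded knapsack with amortized update time $\eps^{-1-o(1)}\log^3(nW)$.
\end{corollary}

Both exponents are conditionally optimal. In the OuMv$_d$ problem we receive a
set $M\subseteq[\nu]^d$ and then $\nu$ online queries. Each query gives sets
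$U_1,\dots,U_d\subseteq[\nu]$ and asks whether $U_1\times\dots\times U_d$ meets
$M$. The \emph{OuMv$_d$ hypothesis} of Jin and Xu~\cite{JX} states that no
randomized algorithm does this in total time $O(\nu^{d+1-\delta})$ with
$\delta>0$. The case $d=2$ is equivalent to the OMv conjecture~\cite{HKNS}.

\begin{theorem}
\label{thm:lower}
Let $d\ge2$ and $1/d<\gamma\le1$. Under the OuMv$_d$ hypothesis, no
$(1+\eps)$-approximation algorithm for fully dynamic 0-1 or unbounded knapsack
has preprocessing time $\poly(n,1/\eps,\log W)$ and amortized update time
$\tO(\eps^{-1+\gamma})$. This holds even if only the value is reported and every
feasible solution has at most $d+1$ items.
\end{theorem}

\head{Organization of Our Paper.}
Section~\ref{sec:formula} develops the general data structure, and
Section~\ref{sec:knapsack} derives Theorem~\ref{thm:main} from it.
Section~\ref{sec:few} proves Theorems~\ref{thm:few} and~\ref{thm:lower}.
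Appendix~\ref{sec:related} discusses related work and the origins of our tools.
The two corollaries are proved in Appendix~\ref{sec:omitted}.

\head{Open Problems and Future Work.}
We do not obtain update time $\tO(\eps^{-1-o(1)})$ for all 0-1 instances. The gap
has two sources. Combining lists for pairs of nodes amounts to listing
triangles, which costs $N^{3/2}$, and near-ties caused by rounding cost another
factor $N^{1/4}$. It would also be interesting to derandomize
Theorem~\ref{thm:main}.

\section{Maintaining Shrinking Dynamic Programs}
\label{sec:formula}

A \emph{formula} of height $H$ is a complete binary tree whose inner nodes are
\emph{sum gates} or \emph{choice gates}. Each leaf has a fixed nonnegative price
and a weight in $[0,\infty]$. An \emph{update} changes the weight of one leaf.

The \emph{solutions} at a node are sets of leaves. The only solution at a leaf
is the leaf itself. A solution at a choice gate is a solution at one of its
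children, and a solution at a sum gate is the union of one solution at each
child. We write $p(\alpha)$ and $w(\alpha)$ for the total price and weight of a
solution $\alpha$, and we disregard solutions of infinite weight.

\begin{definition}
A formula is \emph{$\Lambda$-shrinking} if each node $y$ of depth $d$ comes with
a fixed interval $I_y$ of length at most $\Lambda2^{-d}$ that contains the price
of every solution at $y$. For a leaf we take $I_y$ to be a single point.
\end{definition}

A \emph{table} for $y$ is a list of solutions at $y$. It has \emph{error} $e$
if for every solution $\alpha$ at $y$ it contains a solution $a$ with
$w(a)\le w(\alpha)$ and $p(a)\ge p(\alpha)-e$.

\begin{theorem}
\label{thm:formula}
Consider a $\Lambda$-shrinking formula of height $H$. Let $0<\eta\le\Lambda$, let
$1\le s\le H$ be an integer, and set $b=2^s$ and
$N=\lceil16^{H/s}\Lambda/\eta\rceil$. After $2^{O(H+b)}N^{O(1)}$ preprocessing
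time, we can maintain a table of size $O(\Lambda/\eta)$ for the root with
worst-case update time
\[
 2^{O(b)}\cdot N^{7/4}\cdot\poly(H,\log N).
\]
For a fixed update sequence, the table has error $2\eta$ at any given time with
probability at least $3/4$. An entry with $m$ leaves can be written down in time
$O(mH)$.
\end{theorem}

To see the idea, suppose first that prices are small integers and need no
rounding. Then every part of an optimal solution is optimal for its own price.
So an optimal solution for three subtrees is a triangle in the graph of optimal
pairs, and a graph with $N$ edges has $O(N^{3/2})$ triangles. This suggests
storing tables for pairs of nodes. An update affects about $2^j$ pairs at depth
$j$, but their tables have size $N2^{-j}$, so the work decreases geometrically.

After rounding, the parts of an optimal solution need no longer be optimal. We
therefore keep the $h$ best pairs for each rounded price. A pair that drops out
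has $h$ good replacements, and one of these can be found by sampling. Each
replacement loses some price. To keep these losses from compounding, we compute
a table from the $b$ tables that lie $s$ levels below it.

\head{The Tables.}
Let $g_d=\eta\,2^{-d}16^{-\lfloor d/s\rfloor}$, so that $g_d=16b\,g_{d+s}$. Every
node $y$ of depth $d$ stores a table $T_y$, sorted by price, with at most one
solution in each price interval $[ig_d,(i+1)g_d)$. Thus $|T_y|\le N+2$. To
\emph{thin} a set of solutions at $y$ is to keep a lightest one in each of these
intervals. We call $T_y$ \emph{correct} if it has error $2g_d$. An entry is
stored as its price, its weight, and pointers to the entries from which it was
formed. Let $h\le N$ be a positive integer that we fix later.

\subsection{Listing the Pairs That Are Not Popular}
\label{sec:lists}

Fix distinct nodes $u,v$ of the same depth $D$, and let $g=g_D$. The \emph{cell}
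of a solution is $\cell(\alpha)=\lfloor p(\alpha)/g\rfloor$. For a node $y$ that
lies $j\ge0$ levels below $u$ or $v$, let
$R_y=\{\lfloor p/g\rfloor:p\in I_y\}$. Since the formula is shrinking,
\begin{equation}
\label{eq:range}
 |R_y|\le N2^{-j}+2.
\end{equation}
For an integer $i$, let $a_y(i)$ be a lightest entry of $T_y$ of price at least
$(i-2)g$. Let $F_y(i)$ be its weight, or $\infty$ if there is no such entry. With
suffix minima, both can be found in time $O(\log N)$. If $T_y$ is correct, its
error is at most $2g$, so every solution $\alpha$ at $y$ satisfies
\begin{equation}
\label{eq:lower}
 p(\alpha)\ge ig\quad\Longrightarrow\quad F_y(i)\le w(\alpha).
\end{equation}

\begin{definition}
\label{def:popular}
Let $y$ and $z$ be nodes in the subtrees of $u$ and $v$, respectively, and let
$\alpha$ and $\beta$ be solutions at $y$ and $z$. An integer $t\in[-2N,2N]$ is a
\emph{shift} of $(\alpha,\beta)$ if there are solutions $\alpha'$ at $y$ and
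$\beta'$ at $z$ with
\begin{gather*}
 w(\alpha')+w(\beta')\le w(\alpha)+w(\beta),\\
 p(\alpha')\ge p(\alpha)+(t-3)g,\qquad p(\beta')\ge p(\beta)-(t+3)g.
\end{gather*}
The pair $(\alpha,\beta)$ is \emph{popular} if it has at least $h$ shifts.
\end{definition}

Popularity passes to parents without any loss. Let $\alpha_1$ be the part of
$\alpha$ at a child of $y$. Then every shift of $(\alpha_1,\beta)$ is a shift of
$(\alpha,\beta)$, because we can replace $\alpha_1$ inside $\alpha$ and leave the
rest of $\alpha$ unchanged. The same holds for the children of $z$.

\begin{lemma}
\label{lem:lists}
Given the tables in the subtrees of $u$ and $v$, we can maintain a list
$L_{uv}\subseteq R_u\times R_v$ of size $O(hN)$ in time $O(hN^{3/2}\log N)$ per
update in these subtrees. If all these tables are correct, then $L_{uv}$
contains $(\cell(\alpha),\cell(\beta))$ for every pair of solutions $\alpha$ at
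$u$ and $\beta$ at $v$ that is not popular.
\end{lemma}

\begin{proof}
Let $J=\min\{\lfloor\log N\rfloor,H-D\}$. We store a list
$L_{yz}\subseteq R_y\times R_z$ for all $y$ and $z$ whose depths below $u$ and
$v$ are $(j,j)$ with $0\le j\le J$, or $(j+1,j)$ with $0\le j<J$. For depths
$(J,J)$ we set $L_{yz}=R_y\times R_z$. This list has constant size, either
by~\eqref{eq:range} or because $y$ and $z$ are leaves.

Every other list is computed from two deeper lists. We split $y$ into its
children if the two depths are equal, and we split $z$ otherwise. The cases are
symmetric, so suppose that we split $y$ into $y_1$ and $y_2$. We first generate
\emph{candidates}.
\begin{itemize}
\item If $y$ is a choice gate, the candidates are the pairs in
 $L_{y_1z}\cup L_{y_2z}$.
\item If $y$ is a sum gate, consider each $i'\in R_z$ and let
 $E_1=\{i:(i,i')\in L_{y_1z}\}$ and $E_2=\{i:(i,i')\in L_{y_2z}\}$. If
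 $|E_1||E_2|\le|R_y|$, generate $(i_1+i_2,i')$ and $(i_1+i_2+1,i')$ for all
 $i_1\in E_1$ and $i_2\in E_2$. Otherwise generate $(i,i')$ for all $i\in R_y$.
\end{itemize}
We discard duplicates and pairs outside $R_y\times R_z$. For each value of
$i+i'$, the list $L_{yz}$ keeps the $h$ candidates $(i,i')$ with smallest
$F_y(i)+F_z(i')$, or all of them if there are fewer.

\emph{Correctness.} We show by induction that every list $L_{yz}$ has the stated
property. This is clear for depths $(J,J)$. Now let $(\alpha,\beta)$ be a pair at
$(y,z)$ that is not popular, with cells $(i,i')$. Each part of $\alpha$ at a
child of $y$ forms with $\beta$ a pair that is not popular, so its cells are in
the corresponding deeper list. Since
$\cell(\alpha_1\cup\alpha_2)-\cell(\alpha_1)-\cell(\alpha_2)\in\{0,1\}$, the pair
$(i,i')$ is a candidate for either type of gate.

Suppose that it is not kept. Then there are $h$ distinct integers $t$, with
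$|t|<|R_y|$ and hence $|t|\le2N$, such that
\[
 F_y(i+t)+F_z(i'-t)\le F_y(i)+F_z(i')\le w(\alpha)+w(\beta),
\]
where the second inequality uses~\eqref{eq:lower}. The solutions
$\alpha'=a_y(i+t)$ and $\beta'=a_z(i'-t)$ satisfy
\[
 p(\alpha')\ge(i+t-2)g>p(\alpha)+(t-3)g,\qquad
 p(\beta')\ge(i'-t-2)g>p(\beta)-(t+3)g.
\]
So each such $t$ is a shift, and $(\alpha,\beta)$ is popular, a contradiction.

\emph{Running time.} Let $z$ lie $j$ levels below $v$, and put $N_j=N2^{-j}\ge1$.
By~\eqref{eq:range}, the list $L_{yz}$ and the two lists it is computed from have
size $O(hN_j)$. For a sum gate, the number of candidates generated for one $i'$
is at most
\begin{equation}
\label{eq:triangle}
 2\min\{|E_1||E_2|,\,|R_y|\}\le2\sqrt{|E_1||E_2||R_y|}
 \le\sqrt{|R_y|}\,\bigl(|E_1|+|E_2|\bigr).
\end{equation}
Summing over $i'$ gives $O(hN_j^{3/2})$ candidates. After an update we recompute,
from the bottom up, the lists for which $y$ or $z$ is an ancestor of the changed
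leaf. There are $O(2^j)$ of them for each $j$. The total time is
$\sum_jO(2^jhN_j^{3/2}\log N)=O(hN^{3/2}\log N)$.
\end{proof}

\subsection{Combining Many Tables}
\label{sec:combine}

Let $u_1,\dots,u_b$ be distinct nodes of depth $D$, and let cells be defined by
$g=g_D$ as before. For a nonempty $A\subseteq[b]$, a \emph{tuple on $A$} is a
choice $a=(a_i)_{i\in A}$ of entries $a_i\in T_{u_i}$. Its weight is
$w(a)=\sum_iw(a_i)$, and we write $\cell(a)=\sum_i\cell(a_i)$. The next lemma
combines the tables with a loss that is only linear in their number.

\begin{lemma}
\label{lem:combine}
Given the lists $L_{u_iu_j}$ for all $i<j$, we can compute a set $G_A$ of
$O(bN)$ tuples on $A$, for every nonempty $A\subseteq[b]$, in total time
$2^{O(b)}(N^{3/2}+hN+N^2/h)\poly(H,\log N)$. If all tables in the subtrees of
$u_1,\dots,u_b$ are correct, then the following holds with probability at least
$1-2^{-H-3}$. For every tuple $a$ on any set $A$ there is $a'\in G_A$ with
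\begin{equation}
\label{eq:combine}
 w(a')\le w(a)\qquad\text{and}\qquad\cell(a')\ge\cell(a)-10|A|.
\end{equation}
\end{lemma}

\begin{proof}
Order the tuples on $A$ by weight, and break ties lexicographically by their
vectors of cells. This order is total because a table has at most one entry per
cell. A tuple is \emph{optimal} if it is the first among the tuples with the
same value of $\cell(\cdot)$. Every restriction of an optimal tuple is optimal,
since an earlier restriction could be substituted for it. A tuple is
\emph{listed} if $(\cell(a_i),\cell(a_j))\in L_{u_iu_j}$ for all $i<j$ in $A$.

\emph{Sampling.} For each $i\in[b]$, form a set $\Sigma_i$ by drawing
$O((N/h)(H+\log N))$ integers independently and uniformly from
$[\min R_{u_i}-2N-3,\ \max R_{u_i}+2N]$. This range has $O(N)$ elements, and
there are $O(b^2N^2)$ pairs of table entries. By a union bound, the following
holds with probability at least $1-2^{-H-3}$: every popular pair
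$(a_i,a_j)\in T_{u_i}\times T_{u_j}$ with $i<j$ has a shift $t$ such that
$\cell(a_i)+t-3\in\Sigma_i$. We assume this from now on.

\emph{Algorithm.} Set $G_{\{i\}}=T_{u_i}$, and process the other sets $A$ by
increasing size. The set $G_A$ keeps, for each value of $\cell(\cdot)$, the first
of the following candidates.
\begin{enumerate}
\item If $|A|=2$: all listed tuples on $A$.
\item If $|A|\ge3$: fix distinct $i,j\in A$. For a tuple $f$ on
 $A\setminus\{i,j\}$, let $E_i$ be the set of entries of $T_{u_i}$ that extend
 $f$ to a member of $G_{A\setminus\{j\}}$, and define $E_j$ symmetrically. For
 each $f$ for which both sets are nonempty, extend $f$ by all pairs in
 $E_i\times E_j$ or by all pairs in $G_{\{i,j\}}$, whichever set is smaller.
\item In both cases: for all $i\in A$ and $c\in\Sigma_i$ with
 $F_{u_i}(c)<\infty$, all extensions of members of $G_{A\setminus\{i\}}$ by
 $a_{u_i}(c)$.
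\end{enumerate}
Each $G_A$ has size $O(bN)$. Rule~1 gives $O(hN)$ candidates. Rule~2 gives
$O((bN)^{3/2})$ candidates, by the calculation in~\eqref{eq:triangle}. Rule~3
gives $O(b^2(N^2/h)(H+\log N))$ candidates. This proves the time bound.

\emph{Optimal listed tuples are found.} We claim that every optimal listed tuple
$a$ on $A$ belongs to $G_A$. Its restrictions are optimal and listed, so by
induction they belong to the smaller sets. Hence $a$ is a candidate by Rule~1 or
Rule~2, and it is kept because it is optimal.

\emph{Proof of~\eqref{eq:combine}.} We use induction on $|A|$, the case $|A|=1$
being trivial. We may assume that $a$ is optimal. If $a$ is listed, take $a'=a$.
Otherwise Lemma~\ref{lem:lists} shows that some pair $(a_i,a_j)$ with $i<j$ is
popular. Choose a shift $t$ with $c=\cell(a_i)+t-3\in\Sigma_i$, and let
$\alpha',\beta'$ be as in Definition~\ref{def:popular}. Then $p(\alpha')\ge cg$.
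By~\eqref{eq:lower}, the entry $\hat a_i=a_{u_i}(c)$ exists and satisfies
\[
 w(\hat a_i)\le w(\alpha'),\qquad\cell(\hat a_i)\ge c-2=\cell(a_i)+t-5.
\]
Since $T_{u_j}$ is correct, it has an entry $\hat a_j$ with
\[
 w(\hat a_j)\le w(\beta'),\qquad\cell(\hat a_j)\ge\cell(a_j)-t-5.
\]
Replacing $a_i,a_j$ by $\hat a_i,\hat a_j$ does not increase the weight and
decreases $\cell(\cdot)$ by at most $10$. Apply the induction hypothesis to the
restriction of the new tuple to $A\setminus\{i\}$. This gives a member of
$G_{A\setminus\{i\}}$ and loses at most $10(|A|-1)$ further cells. Its extension
by $\hat a_i$ is a candidate by Rule~3. So $G_A$ contains a tuple with the same
value of $\cell(\cdot)$ and no larger weight.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}

Let $x$ be a node of depth $d$. If $d>H-s$, there are at most $2^b$ solutions at
$x$. We enumerate and thin them, and the resulting table is correct.

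Otherwise let $u_1,\dots,u_b$ be the descendants of $x$ at depth $d+s$, and let
$g=g_{d+s}$. We maintain the lists of Lemma~\ref{lem:lists} for all pairs of
these nodes. Each way of resolving the choice gates between $x$ and depth $d+s$
selects a set $A\subseteq[b]$, which we call \emph{valid}. The solutions at $x$
are exactly the unions $\bigcup_{i\in A}\alpha_i$, where $A$ is valid and
$\alpha_i$ is a solution at $u_i$. We apply Lemma~\ref{lem:combine} with fresh
randomness and obtain $T_x$ by thinning the union of the sets $G_A$ over all
valid $A$.

Suppose that all tables below $x$ are correct and that~\eqref{eq:combine} holds.
Consider a solution $\alpha=\bigcup_{i\in A}\alpha_i$ at $x$. Each $T_{u_i}$ has
an entry $a_i$ with $w(a_i)\le w(\alpha_i)$ and
$g\cdot\cell(a_i)\ge p(\alpha_i)-3g$. By~\eqref{eq:combine}, the set $G_A$
contains a tuple of weight at most $w(\alpha)$ and price at least
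$p(\alpha)-13bg$. Thinning loses at most $g_d=16bg$ more. Hence $T_x$ is correct.

After an update we process the ancestors $x$ of the changed leaf from the bottom
up. For each of them we update the at most $b-1$ affected pairs $(u_i,u_j)$ and
recompute $T_x$. With $h=\lceil N^{1/4}\rceil$, Lemmas~\ref{lem:lists}
and~\ref{lem:combine} give the claimed update time. Preprocessing computes every
table and list once.

At all times, every table and list has been computed from the current tables
below it, so all pointers are valid. If some table is incorrect, then there is a
node whose table is incorrect although all tables below it are correct. For a
fixed node this has probability at most $2^{-H-3}$, and there are fewer than
$2^{H+1}$ nodes. So with probability at least $3/4$ the root table has error
$2g_0=2\eta$. \qed

\section{Fully Dynamic Knapsack}
\label{sec:knapsack}

From now on let $\eps=2^{-\lambda}$ for an integer $\lambda\ge2$. It suffices to
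lose a fraction $O(\eps)$ of the price, since we can rescale $\eps$ by a
constant.

\subsection{Removing the Cheap Items}

We start with a standard reduction. A \emph{scale} is a power of two
$P\in[2,2W]$. At scale $P$, an item is \emph{cheap} if $p_i<\eps P$ and
\emph{expensive} if $\eps P\le p_i<P$. A \emph{summary} at scale $P$ is a list of
sets $S'$ of expensive items, each given with its weight and a value
$v(S')\le p(S')$. It \emph{covers} a set $S$ if some listed $S'$ satisfies
$w(S')\le w(S)$ and $v(S')\ge p(S)-3\eps P$.

\begin{lemma}
\label{lem:scales}
Suppose that at each scale we can maintain a summary of length $\ell$ in time $U$
per update of an expensive item, and write down any listed set in time $U$. Then
we can maintain a feasible solution with update time
$O(\lambda U+\ell\log(2W)\log n)$ and the following guarantee. Let $S^*$ be a
nonempty feasible set, and let $P$ be the scale with $p(S^*)<P\le2p(S^*)$. If the
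summary at scale $P$ covers the set of expensive items in $S^*$, then our
solution has price at least $(1-8\eps)p(S^*)$.
\end{lemma}

\begin{proof}
An item is expensive at no more than $\lambda$ scales. At each scale we keep the
cheap items in a balanced search tree, sorted by decreasing $p_i/w_i$ and
augmented with subtree sums of prices and weights. After an update we go through
all scales and all listed sets $S'$ with $w(S')\le B$. In time $O(\log n)$ we find
the longest prefix of the cheap items that fits into capacity $B-w(S')$. We
select the combination that maximizes $v(S')$ plus the price of the prefix.

Let $S'$ cover the expensive part of $S^*$ at scale $P$. Then the cheap part of
$S^*$ fits into capacity $B-w(S')$. The prefix is within one cheap item of the
optimal fractional packing of this capacity. So the total loss is at most
$3\eps P+\eps P\le8\eps\,p(S^*)$.
\end{proof}

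After each update we write down and mark the selected set $S'$, and we store the
last item of the prefix. If the leaves of the search trees are linked, the
solution can be listed in linear time. Membership is decided by a mark or by a
comparison with the stored item.

\subsection{A Shrinking Formula for the Expensive Items}

Fix a scale and divide all prices by $P$, so that expensive items have prices in
$[\eps,1)$. For $0\le j<\lambda$, \emph{class} $j$ consists of the items with
price in $[2^{-j-1},2^{-j})$. Let $\mu$ be the smallest power of two that is at
least $\lambda+11$. We use two-level color coding as in~\cite{Bringmann}. When an
item of class $j$ is inserted, it picks one of $2^j$ \emph{buckets} of its class.
For each of $\mu$ \emph{trials}, it also picks one of $\mu^2$ \emph{colors}. All
choices are uniform and independent.

\head{The Formula.}
From the root to the leaves, the formula has five parts.
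\begin{enumerate}
\item $\log\mu$ levels of sum gates join the classes. The $\mu-\lambda$ unused
 positions are built like class~$0$ and never receive an item.
\item Within class $j$, there are $j$ levels of sum gates that join the buckets.
\item Within a bucket, $\log\mu$ levels of choice gates select a trial.
\item Within a trial, $2\log\mu$ levels of sum gates join the colors.
\item Within a color, $2\lambda-j$ levels of choice gates select a leaf. From
 left to right, these leaves have prices $0,\eps^2,2\eps^2,\dots,2^{-j}-\eps^2$.
\end{enumerate}
A leaf of price $0$ has weight $0$ and stands for taking no item. Any other leaf
stands for a lightest item that has the given class, bucket and color in the
given trial, and whose price, rounded down to a multiple of $\eps^2$, is the
price of the leaf. The leaf has the weight of this item, or $\infty$ if there is
none. We keep a heap for each leaf. An item update changes at most $\mu$ leaves.

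A solution uses one trial per bucket, and in that trial each item has only one
color. Hence a solution stands for a set of distinct items. This set has the same
weight as the solution and at least its price. A solution at the root has
$O(\mu^3/\eps)$ leaves.

The formula has height $H=2\lambda+4\log\mu$, and it is $\mu^4$-shrinking. Indeed,
a topmost node of Part~5 has depth $d=j+4\log\mu$, and its prices lie in
$[0,2^{-j}]=[0,\mu^42^{-d}]$. Below it, the interval halves with each level.
Above it, each gate at most doubles the largest price.

\begin{lemma}
\label{lem:color}
Fix a set $S$ of expensive items with $p(S)<1$. With probability at least $3/4$,
some solution at the root has weight at most $w(S)$ and price at least
$p(S)-\eps$.
\end{lemma}

\begin{proof}
The set $S$ has fewer than $2^{j+1}$ items of class $j$. So a given bucket
receives $\mu$ or more of them with probability at most
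$\binom{2^{j+1}}{\mu}2^{-j\mu}\le2^\mu/\mu!\le2^{-\mu}$. If it receives fewer,
then each trial gives them distinct colors with probability at least $1/2$, and
all trials fail with probability at most $2^{-\mu}$. There are fewer than
$2^\lambda$ buckets. Hence, with probability at least
$1-2^{\lambda+1-\mu}\ge3/4$, every bucket has a successful trial. Select these
trials, the leaves to which the items of $S$ are assigned, and the leaves of
price $0$ in all other colors. The weight is at most $w(S)$, and rounding loses at
most $|S|\eps^2\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:formula} with $\Lambda=\mu^4$, $\eta=\eps/2$ and
$s=\lceil\frac12\log\lambda\rceil$. Then $2^{O(b)}=2^{O(\sqrt\lambda)}$ and
$16^{H/s}=2^{O(\lambda/\log\lambda)}$. So a leaf update takes time
$\eps^{-7/4-O(1/\log\lambda)}$.

Fix the update sequence, a point in time, and a set $S$ as in
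Lemma~\ref{lem:color}. Once the buckets and colors are chosen, the sequence of
leaf updates is fixed. Thus, with probability at least $1/2$, the root table has
an entry of weight at most $w(S)$ and price at least $p(S)-2\eps$.

We run $O(\log n)$ independent copies. After each update we merge their root
tables, keeping a lightest entry in each price interval of length $\eps$. The
result is a summary of length $\ell=O(\mu^4/\eps)$ that covers $S$ with
probability at least $1-n^{-c}$. Including the heap operations, it has update time
$U=\eps^{-7/4-O(1/\log\lambda)}\log^2n$. The theorem follows from
Lemma~\ref{lem:scales}, applied to an optimal solution $S^*$ that is chosen
independently of our random bits.
\end{proof}

\section{Knapsack With Few Items}
\label{sec:few}

With few items we can afford to round each price so finely that no further
rounding is needed. We can also afford tables for $r$ nodes at a time instead of
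two, which reduces the exponent $3/2$ to $1+1/r$. The main difficulty is to
maintain these tables at the leaves, where each node contributes a single item.

In the next two subsections prices are nonnegative integers, and we only consider
sets of price at most some $Z\ge2$. We order sets of items by weight. If two sets
have equal weight, the one that contains the most recently inserted item of their
symmetric difference comes later. This order is preserved when the same disjoint
set is added to both sides. Within a family of sets, a set is \emph{optimal} if it
is the first one of its price.

\subsection{Locally Optimal Tuples}

Let $X_1,\dots,X_m$ be disjoint sets of items, where $m\ge2$. Let $\cO$ be the
family of optimal sets among those with exactly one item from each $X_i$. Define
$\cO_i$ in the same way with $X_i$ omitted. Each of these families has at most
$Z+1$ members. When items are only deleted, an optimal set stays optimal until
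one of its own items is deleted. The next lemma adapts the locally shortest paths
of Demetrescu and Italiano~\cite{DI}.

\begin{lemma}
\label{lem:decremental}
Given $\cO_1,\dots,\cO_m$ and their changes, we can maintain $\cO$ under $\Delta$
item deletions in total time $Z\cdot(1+\Delta+\min_i|X_i|)\cdot\poly(m,\log\Phi)$,
where $\Phi=Z+\sum_i|X_i|$.
\end{lemma}

\begin{proof}
For $x\in X_i$ write $\cO_x=\cO_i$. We also write $S-x$ and $S+y$ for removing
and adding an item. A set $Q$ with one item from each $X_i$ is \emph{locally
optimal} if $Q-x\in\cO_x$ for all $x\in Q$. Every member of $\cO$ is locally
optimal. We keep the locally optimal sets in one heap for each price in
$\{0,\dots,Z\}$, and we read off $\cO$ from the minima.

We keep our own copies of the families $\cO_i$. When an item is deleted, we first
remove all stored sets that contain it. Then we add the new members of the
families $\cO_i$ one at a time. The initial members are added in the same way.
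When $S$ is added to $\cO_i$, consider for each $x\in S$ the list
\[
 E(S,x)=\{y\in X_i:\ S-x+y\in\cO_x\},
\]
taken with respect to the sets added so far. These lists and their lengths are
kept in dictionaries indexed by $i$ and $S-x$. We scan a \emph{shortest} of them,
and for each $y$ in it we test whether $S+y$ is locally optimal. Every locally
optimal set $Q$ is found when the last of the sets $Q-x$ is added.

There are at most $m(Z+1)(\Delta+1)$ additions, so it remains to bound the total
length of the scanned lists. For the analysis, extend the deletion sequence.
After the $\Delta$ real deletions, delete the remaining items of an initially
smallest $X_i$, and then all other items. Call the first
$\Delta+\min_i|X_i|$ deletions \emph{early}.

Consider the addition of $S$, and let $x$ be the first item of $S$ to be deleted.
The scanned list is no longer than $E(S,x)$. We charge each $y\in E(S,x)$ to the
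set $Q=S+y$. Since each $S$ is added only once, a set $Q$ is charged at most $m$
times.

Let $z$ be the first item of $Q$ to be deleted. This deletion is early, because
$Q$ meets every $X_i$. By the choice of $x$ we have $z\in\{x,y\}$, so $Q-z$ is
either $S-x+y$ or $S$. Both sets are optimal at the time when $S$ is added. No
item of $Q-z$ is deleted before $z$, so $Q-z$ still belongs to $\cO_z$ just
before $z$ is deleted. Therefore $Q$ is determined by an early deletion and one
of at most $Z+1$ sets. The total charge is at most
$m(Z+1)(\Delta+\min_i|X_i|)$.
\end{proof}

We handle insertions with the logarithmic method~\cite{BS}.

\begin{lemma}
\label{lem:dynamic-tuples}
Suppose that each item has one of $K\ge2$ colors and that at most $M\ge2$ items
are present at any time. Under insertions and deletions we can maintain, for
every set of at most $r$ colors, the optimal sets with exactly one item of each
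of these colors. The amortized update time is $(K\log(MZ))^{O(r)}Z$.
\end{lemma}

\begin{proof}
We may assume $r\le K$. Let $J=\lceil\log M\rceil$. We partition the items into
\emph{batches}, with at most one batch for each level $0,\dots,J$. At the $t$-th
update, let $j\le J$ be maximal such that $2^j$ divides $t$. We dissolve all
batches of level at most $j$. Their remaining items, together with the new item
if there is one, form a new batch of level $j$. A batch of level $j$ has at most
$2^j$ items, is dissolved after $2^j$ updates, and undergoes only deletions until
then.

A \emph{group} consists of the items of one color in one batch. For each
collection of at most $r$ groups with distinct colors, we maintain the optimal
sets with one item from each group. For a single group we use heaps. For larger
collections we apply Lemma~\ref{lem:decremental} to the structures of the
subcollections.

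Let $j$ be the lowest level in a collection. Its structure is created and
discarded together with the batch of level $j$. It sees at most $2^j$ deletions,
and one of its groups has at most $2^j$ items. So its total cost is
$2^jZ\poly(r,\log(MZ))$. There are $(KJ)^{O(r)}$ such collections, and they are
created at most once every $2^j$ updates. This gives the amortized bound. After
each update, the optimal sets for a set of colors are obtained by taking minima
over the choices of batches.
\end{proof}

\subsection{From \texorpdfstring{$r$}{r} Colors to All Colors}

We use the join algorithm of Ngo, Porat, R\'e and Rudra~\cite{NPRR} in the
following form. Suppose that for each $i\in[m]$ we are given at most $Z+1$ tuples
on the coordinates $[m]\setminus\{i\}$. Then all $m$-tuples whose $m$ projections
are among the given ones can be listed deterministically with
$Z^{m/(m-1)}\poly(m,\log Z)$ operations and comparisons of coordinates.

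Call a set \emph{colorful} if its items have distinct colors.

\begin{lemma}
\label{lem:colorful}
In the setting of Lemma~\ref{lem:dynamic-tuples} with $r\ge2$, we can maintain
the optimal colorful sets with amortized update time
$(K\log(MZ))^{O(r)}Z^{1+1/r}$.
\end{lemma}

\begin{proof}
Round $K$ up to a power of two, and let the colors be the leaves of a complete
binary tree. For a set $\cU$ of nodes of equal depth, let $\cO(\cU)$ be the
family of optimal sets among the colorful sets whose colors lie below nodes of
$\cU$. After each update we compute $\cO(\cU)$ for all $\cU$ with $|\cU|\le r$,
depth by depth. For sets of leaves we use Lemma~\ref{lem:dynamic-tuples} and take
minima over the subsets of $\cU$.

Suppose that one depth is finished. We then compute $\cO(\cU)$ for the sets $\cU$
at this depth of size $m=r+1,\dots,2r$, in this order. View a colorful set as the
$m$-tuple of its parts below the nodes of $\cU$. If it belongs to $\cO(\cU)$, then
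omitting its part below $u$ gives a member of $\cO(\cU\setminus\{u\})$, for each
$u\in\cU$. So we can list the join of these $m$ families and keep the first set
of each price. This takes time $Z^{1+1/r}\poly(K,\log Z)$, since
$m/(m-1)\le1+1/r$.

Any $r$ nodes one level higher have $2r$ children, so that level is now finished
as well. We consider $K^{O(r)}$ sets $\cU$ in total, and the family at the root is
the answer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Fix a scale $P$, round the prices of the expensive items down to multiples of
$\eps P/k$, and measure them in this unit. Let $Z=k/\eps$. For each rounded price,
the $k$ lightest items are \emph{active}. An update changes $O(1)$ active items,
which we find in time $O(\log n)$. Each active item holds a distinct identifier in
$[M]$, where $M=k(Z+1)$.

Let $S$ be a set of at most $k$ expensive items with $p(S)<P$. We can replace its
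items by active items of the same rounded prices without increasing the weight.
The rounding loses at most $\eps P$, and the rounded price is at most $Z$. The
product of the pairwise differences of the identifiers in this set is less than
$M^{k^2}$. Hence the identifiers are distinct modulo one of the first
$\lceil k^2\log M\rceil+1$ primes. All these primes are at most some
$K=(k\lambda)^{O(1)}$.

For each of the primes, we color the active items by the residues of their
identifiers and apply Lemma~\ref{lem:colorful}. For each rounded price we keep the
lightest set found for any prime. This is a summary of length at most $Z+1$ that
covers $S$. Its amortized update time is $(k\lambda)^{O(r)}Z^{1+1/r}+O(\log n)$.
Now apply Lemma~\ref{lem:scales} to a set $S^*$ that attains $\OPT_k$.
\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
First consider OuMv$_d$ on the domain $\{0,\dots,m-1\}^d$. Let $\kappa=d+2$ and
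$\Gamma=\kappa(2m)^d$. For $0\le j\le d$, let
$\tau_j=(\kappa^{d+1}+\kappa^j)\Gamma$. Every item has its price equal to its
weight, and we call this number its size. For each $(x_1,\dots,x_d)\in M$ we
insert an item of type $0$ and size
\[
 \tau_0+\sum_{j=1}^d(m-1-x_j)(2m)^{j-1}.
\]
To answer a query, we insert an item of type $j$ and size $\tau_j+x(2m)^{j-1}$ for
each $j\in[d]$ and $x\in U_j$, and we delete these items afterwards. The capacity
is
\[
 B=\sum_{j=0}^d\tau_j+\sum_{j=1}^d(m-1)(2m)^{j-1}=O(m^d).
\]

Since $B<(d+2)\kappa^{d+1}\Gamma$, a feasible solution has at most $d+1$ items,
counted with multiplicity. The parts of their sizes other than the $\tau_j$ sum
to less than $\Gamma$. Suppose that the total size is exactly $B$. Dividing by
$\Gamma$ and comparing digits in base $\kappa$ shows that there is exactly one
item of each type. Comparing the remainders in base $2m$ shows that the items of
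types $1,\dots,d$ give the coordinates of the item of type $0$. Conversely, every
point of $M\cap(U_1\times\dots\times U_d)$ yields a solution of size $B$. So the
answer is positive if and only if $\OPT=B$. A $(1+\eps)$-approximation with
$\eps=1/B$ decides this.

Now split $[\nu]^d$ into $O((\nu/m)^d)$ blocks of side $m=\lceil\nu^\theta\rceil$
and run one instance for each block. Choose the constant $\theta>0$ so small that
both $m^d$ and the preprocessing time of one instance are $O(\nu)$. If the
algorithm is randomized, take the majority over $O(\log\nu)$ copies. Each instance
receives $O(m^d+\nu m)=O(\nu m)$ updates. Up to polylogarithmic factors, the total
time is
\[
 (\nu/m)^d\cdot\nu m\cdot m^{d(1-\gamma)}=\nu^{d+1}m^{1-d\gamma}.
\]
Since $d\gamma>1$, this contradicts the hypothesis.
\end{proof}

\appendix

\section{Further Related Work}
\label{sec:related}

The knapsack algorithm of~\cite{HNRS} makes the convolution tree of
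Chan~\cite{Chan} dynamic. In the static setting, Chen, Lian, Mao and
Zhang~\cite{CLMZ24} and Mao~\cite{Mao} obtained running time $\tO(n+\eps^{-2})$.
Fast convolution recently improved this to $\tO(n+\eps^{-1.981})$~\cite{CLMZ26}.
The exponent $7/4$ also occurs in a static algorithm that may exceed the capacity
by a factor $1+\eps$~\cite{CLMZ25}. Our solutions respect the capacity exactly.

Several of our tools are well known. Inequality~\eqref{eq:triangle} is the degree
argument from triangle listing~\cite{IR,NPRR}. Treating entries with few
near-witnesses directly and entries with many by sampling is a standard approach
to structured $(\min,+)$-products; see, e.g.,~\cite{CDX}. We use it in a form
that passes from subtrees to their ancestors, so that the lists survive updates.
The random buckets and colors follow Bringmann~\cite{Bringmann}, and packing cheap
items greedily follows~\cite{EMNSW,HNRS} and the classical approximation schemes.

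Lemma~\ref{lem:decremental} is inspired by~\cite{DI}, and Thorup~\cite{Thorup}
combined that technique with batches of geometrically growing size. For sets, a
candidate has to be found by intersecting several lists, which is why we scan a
shortest list and need a different charging argument. The support bound used for
Corollary~\ref{cor:unbounded} is the exchange argument of Eisenbrand and
Shmonin~\cite{ES}.

A lower bound of $\eps^{-1+o(1)}$ could also be derived from the SETH-hardness of
Subset Sum~\cite{ABHS}. We do not rely on this, because refutations of the
Exponential Time Hypothesis were announced in 2026 (see~\cite{KPSXZ}).

\section{Omitted Proofs}
\label{sec:omitted}

\subsection{Proof of Corollary~\ref{cor:rho}}

We change only the sets $\Sigma_i$ and Rule~3 in Lemma~\ref{lem:combine}. Assume
$h\ge2$. In one \emph{draw}, choose a uniformly random prime $q\in[h,2h]$ and a
uniformly random residue class modulo $q$. Let $\Sigma_i$ consist of the integers
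in the sampling range that lie in one of $O((H+\log N)\log^2N)$ independently
drawn classes.

Consider $h$ distinct integers in the range. The difference of two of them is
divisible by $O(\log N)$ of the $\Omega(h/\log N)$ possible primes. So the
expected number of ordered pairs with equal residues is $O(h\log^2N)$. By the
inequalities of Cauchy--Schwarz and Jensen, the integers occupy
$\Omega(h/\log^2N)$ classes in expectation. Thus one draw hits them with
probability $\Omega(1/\log^2N)$, and $\Sigma_i$ has the required property.

The proof of~\eqref{eq:combine} uses only the lower bound
$\cell(a_{u_i}(c))\ge c-2$. Hence it suffices in Rule~3 to generate one lightest
candidate for each value of $c+\cell(f)$, where $f\in G_{A\setminus\{i\}}$. For one
drawn class, split $G_{A\setminus\{i\}}$ according to $\cell(f)\bmod q$. The task
then consists of $q$ convolutions of length $O(bN/q)$. We recover the minimizing
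indices by appending them to the weights as low-order bits. Every candidate is an
actual tuple, so an error in a convolution cannot affect feasibility, and we make
such errors negligible by repetition.

Up to the same lower-order factors as before and a polynomial in the bit length,
the update time is now $hN^{3/2}+h(N/h)^\rho$. Taking $h=\Theta(N^{1-3/(2\rho)})$
gives $N^{5/2-3/(2\rho)}$. \qed

\subsection{Proof of Corollary~\ref{cor:unbounded}}

Discard the items that do not fit. Replace each remaining item by \emph{bundles}
of $2^j$ copies, for $0\le j\le\log W$, and treat the bundles as 0-1 items. An
update changes $O(\log(2W))$ bundles. By Theorem~\ref{thm:few}, it suffices to
find a feasible set of $O(\lambda^2)$ bundles of price $(1-O(\eps))\OPT$.

Start from an optimal multiset. Replace its items of price less than $\eps\OPT$
by as many copies of the densest of them as fit into the same weight. Keep only
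the leading $\lambda+1$ bits of this multiplicity. These steps lose at most
$2\eps\OPT$ and leave $O(\lambda)$ bundles.

At most $1/\eps$ items of price at least $\eps\OPT$ remain in the multiset. Round
all prices of at least $\eps\OPT$ down to multiples of $\eps^2\OPT$, which loses at
most $\eps\OPT$. Among the multisets of such items with the same total rounded
price, choose a lightest one, breaking ties lexicographically by the vector $x$
of multiplicities. Its total rounded price is at most $\eps^{-2}$ units.

Suppose that $x$ uses more than $\log(\eps^{-2}+1)$ distinct items. Then two
distinct subsets $A,A'$ of them have the same rounded price. Both
$x+\mathbf 1_A-\mathbf 1_{A'}$ and $x-\mathbf 1_A+\mathbf 1_{A'}$ are multisets
with the same rounded price as $x$, and one of them precedes $x$, a
contradiction. So $x$ uses $O(\lambda)$ distinct items, each at most $1/\eps$
times, and it is a union of $O(\lambda^2)$ bundles. \qed

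\end{document}
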